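\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Fn}{Fn}

\title[Essential Kurepa and Jech--Kunen trees]{Essential Kurepa Trees and
Essential Jech--Kunen Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tree of size and height $\omega_1$ is a Kurepa tree if it has countable
levels and at least $\omega_2$ branches. It is a Jech--Kunen tree if it has
at least $\omega_2$ but fewer than $2^{\omega_1}$ branches. A tree of one of
these kinds is essential if it has no subtree of the other kind. Jin and
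Shelah showed, without large cardinals, that each kind of essential tree can
exist without the other, in a model of $\CH$ and $2^{\omega_1}>\omega_2$
that has a Kurepa tree with $2^{\omega_1}$ branches. We give a short proof
of both results. The subtrees needed in the two models come from a single
density argument for the usual forcing that adds a pseudo-intersection to a
family of subsets of $\omega_1$.
\end{abstract}

\maketitle

\section{Introduction}

Trees in this note grow upward. A \emph{branch} of a tree is a chain that
meets each nonempty level, and a \emph{subtree} is an arbitrary subset with
the induced order. An \emph{$\omega_1$--tree} has both height and cardinality
$\omega_1$; its levels may be uncountable. Such a tree is a \emph{Kurepa
tree} if it has countable levels and at least $\omega_2$ branches. It is a
\emph{Jech--Kunen tree} if the number of its branches is at least $\omega_2$
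and less than $2^{\omega_1}$. A Kurepa tree is \emph{thick} if it has
$2^{\omega_1}$ branches, and \emph{essential} if none of its subtrees is a
Jech--Kunen tree. A Jech--Kunen tree is \emph{essential} if none of its
subtrees is a Kurepa tree.

These notions are studied under $\CH$ and $2^{\omega_1}>\omega_2$. Jech
\cite{Je} forced a Jech--Kunen tree in this setting, and Kunen showed that
the absence of such trees is equiconsistent with an inaccessible cardinal
(see \cite{Ju}). With an inaccessible, one can have Kurepa trees without
Jech--Kunen trees \cite{JS1}, or the reverse \cite{JS2}. For essential trees
no large cardinal is needed. Jin found a model with a thick Kurepa tree and
neither kind of essential tree \cite{Ji1}, and a model with both kinds
\cite{Ji2}. Jin and Shelah \cite{JS3} settled the two remaining cases: if
ZFC is consistent, then so is $\CH+2^{\omega_1}>\omega_2$ together with
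either of the following.
\begin{enumerate}
\item Some Kurepa tree is essential, and no Jech--Kunen tree is.
\item Some Jech--Kunen tree is essential, no Kurepa tree is, and a thick
Kurepa tree exists.
\end{enumerate}
We know of no later proof of these results.

We keep the plan of \cite{JS3}, which is to prepare the universe by an
iteration and then add one generic tree. The difficulty is to find the
required subtrees after a further forcing of size $\omega_1$. In
\cite[Lemmas 3 and 9]{JS3} this is done, once for each model, by generically
building a name for the subtree from tree-indexed systems of conditions,
countable subtrees and sets of indices. Here we only collect unrelated
guesses of the form ``if $p$ is generic, then the branches pass through the
countable set $A$ at level $\xi$''. A pseudo-intersection forcing selects
the guesses, and the pigeonhole principle extracts the subtree afterwards.
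This is Lemma~\ref{main}, and it serves both models. It also controls
branches in the whole final extension. As a result, the stationary set used
in \cite{JS3}, and the two lemmas on completeness and preservation of
branches that go with it \cite[Lemmas 6 and 7]{JS3}, can be replaced by
counting.

Several ingredients are old. Our narrow poset is the Stewart--Jech forcing
\cite{St,Je}, and Lemma~\ref{kunen} is Kunen's argument, as presented in
\cite[Lemma 1 and Theorem 4]{JS3}. Our wide poset is a modification of the
poset $\mathbb J_{S,\kappa}$ of \cite{JS3}; see \cite{LS} for recent work on
trees that omit few nodes at limit levels. The pseudo-intersection forcing is
the $\omega_1$--version of the almost disjoint forcing of \cite{JSo}, and its
iteration is a special case of Baumgartner's \cite{B}. Lemma~\ref{main} is in
the spirit of Roitman's theorem \cite{R} that Martin's Axiom for
$\sigma$--centered posets survives a Cohen real.

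We prove (1) in \S2 and (2) in \S3. In \S4 we note that Jin's two results
follow from the same lemmas.

Forcing notation follows \cite{K}. Besides the product lemma, the
$\Delta$--system lemma and the counting of nice names, we use three textbook
facts.
\begin{itemize}
\item[(F1)] A subset of the ground model that belongs to two mutually generic
extensions belongs to the ground model.
\item[(F2)] (Silver; see \cite[Chapter VIII, \S3]{K}.) A $\sigma$--closed
forcing adds no branch to an $\omega_1$--tree with countable levels.
\item[(F3)] (See \cite{B}.) A countable support iteration of $\sigma$--closed
posets is $\sigma$--closed, and each of its tails is $\sigma$--closed in the
corresponding intermediate extension.
\end{itemize}

\section{With Essential Kurepa Trees, Without Essential Jech--Kunen Trees}

The model is built in two steps. An iteration provides the subtrees, and a
second forcing adds the essential tree. We begin with the second forcing and
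treat two versions of it together, one for this section and one for the next.

An \emph{approximation with top} $\alpha<\omega_1$ is a nonempty set
$A\subseteq 2^{\le\alpha}$, closed under initial segments, in which every
node of length less than $\alpha$ has both immediate successors and has an
extension of length $\alpha$. Call $A$ \emph{narrow} if it is countable, and
\emph{wide} if $2^{\le\alpha}\setminus A$ has only countably many minimal
elements.

Fix one of these two kinds and a set $I$. A condition in $\PP_I$ is a pair
$p=(A_p,l_p)$, where $A_p$ is an approximation of that kind, with top
$\alpha_p$, and $l_p$ is a countable partial function from $I$ to
$A_p\cap 2^{\alpha_p}$. Let $q\le p$ if
\[
A_q\cap 2^{\le\alpha_p}=A_p,\qquad \dom l_q\supseteq\dom l_p,\qquad
l_q(i)\supseteq l_p(i)\ \text{ for all } i\in\dom l_p .
\]
An approximation of either kind is determined by a countable set of nodes and
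its top. So $\PP_I$ does not change in extensions with no new countable
sequences.

\begin{lemma}\label{basic}
Assume $\CH$. Then $\PP_I$ is $\sigma$--closed and $\omega_2$--c.c., and it
has size $\omega_1$ if $|I|\le\omega_1$. Moreover, let
$p_0\ge p_1\ge\cdots$ have strictly increasing tops with supremum $\delta$,
and put $l(i)=\bigcup_n l_{p_n}(i)$ for $i\in\bigcup_n\dom l_{p_n}$. Then for
every $u\in 2^\delta\setminus\ran l$ the sequence has a lower bound $q$ with
top $\delta$ such that $u\notin A_q$.
\end{lemma}

\begin{proof}
We prove the last assertion first. Let $A=\bigcup_nA_{p_n}$, and let $B$ be
the set of $t\in2^\delta$ whose proper initial segments all lie in $A$. Then
$\ran l\subseteq B$, and every node of $A$ has at least two extensions in
$B$. In the wide case let $A_q=A\cup(B\setminus\{u\})$. In the narrow case
add to $A$ the set $\ran l$ and, above each node of $A$, one element of
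$B\setminus\{u\}$. In both cases $q=(A_q,l)$ is as required.

A decreasing sequence whose tops are eventually constant also has a lower
bound, obtained by taking the union of the $l_{p_n}$ from that point on. So
$\PP_I$ is $\sigma$--closed. By $\CH$ there are $\omega_1$ approximations,
which gives the size. By the $\Delta$--system lemma, among any $\omega_2$
conditions there are two, $p$ and $q$, such that $A_p=A_q$ and $l_p\cup l_q$
is a function. These are compatible.
\end{proof}

Let $H$ be $\PP_I$--generic over a model $M$ of $\CH$. Put
\[
T=\bigcup_{p\in H}A_p,\qquad
x_i=\bigcup\{l_p(i):p\in H,\ i\in\dom l_p\}\quad(i\in I).
\]
Any condition can be extended so as to include a given index, and then by one
level so as to separate two given indices. By $\sigma$--closure it can be
extended to arbitrarily large tops. Hence $T$ is an $\omega_1$--tree and the
$x_i$ are distinct branches of $T$, where a branch is identified with its
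union. In the narrow case $T$ has countable levels.

For $J\subseteq I$ in $M$ put $H_J=H\cap\PP_J$. Let $\Fn(X,T)$ be the poset of
countable partial functions from $X$ to $T$, in which a condition is
strengthened by enlarging its domain and extending its values.

\begin{lemma}\label{tree}
\textup{(a)} $H_J$ is $\PP_J$--generic over $M$ and yields the same tree $T$.
The model $M[H]$ is the extension of $M[H_J]$ by $\Fn(I\setminus J,T)$ with
generic branches $x_i$, $i\in I\setminus J$.

\textup{(b)} In $M[H]$ every branch of $T$ is one of the $x_i$.
\end{lemma}

\begin{proof}
(a) The map $p\mapsto((A_p,l_p\res J),\,l_p\res(I\setminus J))$ is an order
embedding of $\PP_I$ into $\PP_J*\Fn(I\setminus J,\dot T)$. Its range is
dense: given $(q,\dot f)$, strengthen $q$ until it decides $\dot f$ and $A_q$
contains all its values, and then extend these values to the top of $A_q$.

(b) Suppose $p_0$ forces that $\dot x$ is a branch different from every
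$\dot x_i$. Given $p_n$, the set $\dom l_{p_n}$ is countable. So there are
$p_{n+1}\le p_n$ and a node $u_n$ of length at least $\alpha_{p_n}$ such that
\[
p_{n+1}\forces\ u_n\subseteq\dot x\ \text{ and }\
u_n\not\subseteq\dot x_i\text{ for all }i\in\dom l_{p_n}.
\]
We may assume that $\alpha_{p_{n+1}}$ exceeds the length of $u_n$. In the
notation of Lemma~\ref{basic}, $u=\bigcup_nu_n$ belongs to
$2^\delta\setminus\ran l$. That lemma gives a lower bound which forces both
$u\subseteq\dot x$ and $u\notin\dot T$, a contradiction.
\end{proof}

By the chain condition, every subset of $\omega_1$ or of $T$ in $M[H]$ lies in
$M[H_J]$ for some $J$ of size at most $\omega_1$. Note also that distinct
uncountable branches of a subtree of $T$ have distinct unions, and that these
unions are branches of $T$.

\begin{lemma}[Kunen]\label{kunen}
Let $\lambda>\omega_2$ be regular, and let $H$ be generic for the narrow
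$\PP_\lambda$ over a model $M$ of $\CH$.

\textup{(a)} If $|J|\le\omega_1$ and an $\omega_1$--tree $S\in M[H_J]$ has
fewer than $\lambda$ branches in $M[H]$, then all of them lie in $M[H_J]$.

\textup{(b)} If $2^{\omega_1}=\lambda$ in $M[H]$, then $T$ is a thick and
essential Kurepa tree there.
\end{lemma}

\begin{proof}
(a) Otherwise some condition $r$ of $\mathbb R=\Fn(\lambda\setminus J,T)$
forces over $M[H_J]$ that $S$ has a new branch. The poset $\mathbb R$ is
isomorphic to the countable support product of $\lambda$ copies of itself.
Thus $M[H]$ contains pairwise mutually generic filters
$h_\nu\subseteq\mathbb R$, $\nu<\lambda$, and by density $r\in h_\nu$ for
unboundedly many $\nu$. Each such $h_\nu$ adds a new branch to $S$, and these
branches are distinct by (F1). So $S$ has at least $\lambda$ branches.

(b) The tree $T$ has countable levels and $\lambda$ branches. Suppose
$S\subseteq T$ is a Jech--Kunen tree, and take $J$ of size at most $\omega_1$
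with $S\in M[H_J]$. By (a), all branches of $S$ lie in $M[H_J]$. But there
$T$ has at most $\omega_1$ branches, by Lemma~\ref{tree}(b) for $\PP_J$.
Hence so does $S$, a contradiction.
\end{proof}

We turn to the iteration. For a sequence
$U=\langle U_\nu:\nu<\omega_2\rangle$ of subsets of $\omega_1$, let $\QQ(U)$
consist of all pairs $(s,F)$ of countable sets $s\subseteq\omega_1$ and
$F\subseteq\omega_2$. Let $(s',F')\le(s,F)$ if
\[
s'\supseteq s,\qquad F'\supseteq F,\qquad
s'\setminus s\subseteq U_\nu\ \text{ for all }\nu\in F .
\]
The coordinatewise union of a decreasing $\omega$--sequence is a lower bound
for it, and $(s,F\cup F')$ extends both $(s,F)$ and $(s,F')$. If $g$ is the
union of the first coordinates of a generic filter, then $g\setminus U_\nu$
is countable for every $\nu$.

\begin{lemma}\label{iteration}
Let $M$ satisfy $\CH$ and $\lambda^{\omega_2}=\lambda$, where
$\lambda>\omega_2$ is regular. In $M$ there is a countable support iteration
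$\DD$ of length $\lambda$, with iterands $\QQ(\dot U^\beta)$, that is
$\sigma$--closed and $\omega_2$--c.c., has a dense subset of size at most
$\lambda$, and forces that every $\omega_2$--sequence of subsets of $\omega_1$
equals $\dot U^\beta$ for unboundedly many $\beta<\lambda$.
\end{lemma}

\begin{proof}
Consider any iteration of this form, of length at most $\lambda$. It is
$\sigma$--closed by (F3). Call a condition \emph{flat} if each coordinate in
its support is the canonical name of a pair from $M$.

The flat conditions are dense. Given $d_0$, choose $d_0\ge d_1\ge\cdots$ and
ordinals $\beta_n$ such that $d_{n+1}\res\beta_n$ decides $d_n(\beta_n)$ to be
a pair $(s_n,F_n)\in M$, and each member of the support of any $d_m$ occurs as
$\beta_n$ infinitely often. Let $d(\beta)$ be the coordinatewise union of the
$(s_n,F_n)$ with $\beta_n=\beta$. By induction on $\beta$ we have
$d\res\beta\le d_n\res\beta$ for all $n$, so $d$ is a flat extension of $d_0$.

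There are at most $\lambda$ flat conditions. Among any $\omega_2$ of them,
$\CH$ and the $\Delta$--system lemma give two whose $s$--parts agree on their
common support, and these are compatible. So the iteration is
$\omega_2$--c.c.

It follows that each stage has at most $\lambda^{\omega_2}=\lambda$ nice names
for subsets of $\omega_2\times\omega_1$. Since $\lambda>\omega_2$ is regular,
every such subset in the final extension appears at some stage
$\beta<\lambda$. The usual bookkeeping now lets us use each of these names
unboundedly often.
\end{proof}

For the next lemma let $M$, $\lambda$ and $\DD$ be as in
Lemma~\ref{iteration}. Let $I\subseteq\lambda$ be in $M$, let $\PP_I$ be of
either kind, and let $G\times H$ be $\DD\times\PP_I$--generic over $M$. Write
$W=M[G][H]$, and write $G_\beta$ for the restriction of $G$ to the first
$\beta$ stages.

The model $M[G]$ satisfies $\CH$ and computes $\PP_I$ as $M$ does, so
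Lemmas~\ref{basic}--\ref{kunen} apply over $M[G]$. In particular
$\DD\times\PP_I$ is $\sigma$--closed and $\omega_2$--c.c. Therefore $W$ has
the same cardinals and countable sequences of ordinals as $M$, and it
satisfies $\CH$ and $2^{\omega_1}\le\lambda$. Moreover, every subset of
$\omega_1$ in $W$ lies in $M[G_\beta][H_J]$ for some $\beta<\lambda$ and some
$J\in M$ of size at most $\omega_1$. When we consider an arbitrary
$\omega_1$--tree of $W$, we take its underlying set to be $\omega_1$. For a
branch $b$ of such a tree, $b(\xi)$ denotes the node of $b$ on level $\xi$.

\begin{lemma}\label{main}
Let $S\in W$ be an $\omega_1$--tree. Suppose that for some $J\subseteq I$ in
$M$ of size at most $\omega_1$, the model $M[G][H_J]$ contains a sequence
$\langle b_\nu:\nu<\omega_2\rangle$ of distinct branches of $S$. Then in $W$
the tree $S$ has a Kurepa subtree $K$. If the levels of $S$ are countable,
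then $K$ has exactly $\omega_2$ branches in $W$.
\end{lemma}

\begin{proof}
Let $E\in M$ be the set of triples $(p,\xi,A)$ with $p\in\PP_J$,
$\xi<\omega_1$ and $A$ a countable subset of $\omega_1$. Since
$|E|=\omega_1$, we may identify $E$ with $\omega_1$. In $M[G]$ fix a
$\PP_J$--name for the given sequence, and define
\[
U_\nu=\{(p,\xi,A)\in E:\ p\forces\dot b_\nu(\xi)\in A\}\qquad(\nu<\omega_2).
\]
Choose $\beta<\lambda$ such that the $\beta$th iterand is $\QQ(U)$ and $S$
belongs to $N=M[G_\beta][H]$. By the product lemma, the filter added at stage
$\beta$ is $\QQ(U)$--generic over $N$. Let $g\subseteq E$ be the union of its
first coordinates, and put
\[
Z=\{(\xi,A):\ (p,\xi,A)\in g\text{ for some }p\in H\}.
\]

\medskip
\noindent\textbf{Claim \ref{main}.1.} \emph{For every $\eta<\omega_1$ there is
$(\xi,A)\in Z$ with $\xi\ge\eta$. Given a branch $x\in N$ of $S$ that is
different from every $b_\nu$, we can also require that $x(\xi)\notin A$.}

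\medskip
The conditions $(s,F)$ such that $s$ contains a triple $(p,\xi,A)$ with
$p\in H$ and with $(\xi,A)$ as desired form a set in $N$. It suffices to show
that this set is dense. Let $(s,F)$ be given, and take $\xi\ge\eta$. If $x$ is
given, take $\xi$ so large that $x(\xi)\ne b_\nu(\xi)$ for all $\nu$ in the
countable set $F$. The set $A=\{b_\nu(\xi):\nu\in F\}$ is countable, so it
lies in $M$. Some $p\in H_J$ forces that $\dot b_\nu(\xi)\in A$ for all
$\nu\in F$. Then $(p,\xi,A)\in U_\nu$ for all $\nu\in F$, so
$(s\cup\{(p,\xi,A)\},F)$ extends $(s,F)$. This proves the claim.

\medskip
Work in $W$. Say that a branch $x$ of $S$ \emph{obeys $Z$ from $\eta$} if
$x(\xi)\in A$ for all $(\xi,A)\in Z$ with $\xi\ge\eta$. Since
$g\setminus U_\nu$ is countable, each $b_\nu$ obeys $Z$ from some
$\eta<\omega_1$. Hence a single $\eta$ works for all $\nu$ in a set
$X\subseteq\omega_2$ of size $\omega_2$. Let
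\[
K=\bigcup_{\nu\in X}b_\nu .
\]
This is a downward closed subtree of $S$ with at least $\omega_2$ branches.
If $(\xi,A)\in Z$ and $\xi\ge\eta$, then level $\xi$ of $K$ is contained in
$A$. By the claim, unboundedly many levels of $K$ are therefore countable.
Every node of $K$ has extensions on all higher levels of $K$, so all levels
are countable. Thus $K$ is a Kurepa tree, and every branch of $K$ obeys $Z$
from $\eta$.

Now suppose that $S$ has countable levels. The model $W$ is the extension of
$N$ by the tail of $\DD$ from $\beta$ on. This tail is $\sigma$--closed in
$M[G_\beta]$. It remains so in $N$, because $\PP_I$ adds no countable
sequences to $M[G_\beta]$. By (F2), every branch of $S$ in $W$ lies in $N$.
By the claim, such a branch cannot obey $Z$ from $\eta$ unless it is one of
the $b_\nu$. So $K$ has exactly $\omega_2$ branches.
\end{proof}

\begin{theorem}[Jin--Shelah]\label{first}
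If ZFC is consistent, then so is the theory $\CH+2^{\omega_1}>\omega_2$ $+$
``some Kurepa tree is essential'' $+$ ``no Jech--Kunen tree is essential''.
\end{theorem}

\begin{proof}
Let $M$ satisfy $\GCH$, let $\lambda>\omega_2$ be regular, and form
$W=M[G][H]$ with the narrow $\PP_\lambda$. Since $T$ has $\lambda$ branches,
$2^{\omega_1}=\lambda$ in $W$. By Lemma~\ref{kunen}(b), $T$ is an essential
Kurepa tree.

Let $S$ be a Jech--Kunen tree in $W$. Take $J\in M$ of size at most
$\omega_1$ with $S\in M[G][H_J]$. By Lemma~\ref{kunen}(a) all branches of $S$
lie in $M[G][H_J]$, and there are at least $\omega_2$ of them. By
Lemma~\ref{main}, $S$ has a Kurepa subtree.
\end{proof}

\section{With Essential Jech--Kunen Trees, Without Essential Kurepa Trees}

We now use the same iteration, followed by the wide poset with $\omega_2$
indices. The generic tree is essential because its generic branches avoid
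every earlier subtree with countable levels. All Kurepa trees are handled by
Lemma~\ref{main} and a count of intermediate models.

\begin{lemma}\label{wide}
Let $H$ be generic for the wide $\PP_I$ over a model $M$ of $\CH$. Then $T$
has no Kurepa subtree in $M[H]$.
\end{lemma}

\begin{proof}
Let $K\subseteq T$ be an $\omega_1$--tree with countable levels, and let $K'$
be the set of initial segments of its nodes. A node of height $\alpha$ in $K$
has length at least $\alpha$. So every node of $K'$ of length $\alpha$ is an
initial segment of one of the countably many nodes of height at most $\alpha$
in $K$. Thus $K'$ has countable levels too, and it has at least as many
branches as $K$.

If $t\in T$ has length $\alpha$, then all finite extensions of $t$ are in $T$.
By wideness, so are all but countably many of its extensions of length
$\alpha+\omega$. Hence $T\setminus K'$ is dense in $T$.

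Take $J$ of size at most $\omega_1$ with $K'\in M[H_J]$. For
$i\in I\setminus J$ the branch $x_i$ is $T$--generic over $M[H_J]$ by
Lemma~\ref{tree}(a), so it leaves $K'$. By Lemma~\ref{tree}(b), every branch
of $K'$ is therefore some $x_i$ with $i\in J$. So $K$ has at most $\omega_1$
branches.
\end{proof}

\begin{theorem}[Jin--Shelah]\label{second}
If ZFC is consistent, then so is the theory $\CH+2^{\omega_1}>\omega_2$ $+$
``a thick Kurepa tree exists'' $+$ ``some Jech--Kunen tree is essential'' $+$
``no Kurepa tree is essential''.
\end{theorem}

\begin{proof}
Let $M_0$ satisfy $\GCH$, let $\lambda>\omega_2$ be regular, and let $M$ be an
extension of $M_0$ by the narrow $\PP_\lambda$. Then $M$ satisfies $\CH$ and
$\lambda^{\omega_2}=\lambda$, and it has a Kurepa tree with $\lambda$
branches. Over $M$, form $W=M[G][H]$ with the wide $\PP_{\omega_2}$. The
Kurepa tree from $M$ keeps its branches, so $2^{\omega_1}=\lambda$ in $W$ and
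that tree is thick. By Lemmas~\ref{tree}(b) and~\ref{wide}, the tree $T$ added
by $H$ has exactly $\omega_2$ branches and is an essential Jech--Kunen tree.

Let $S$ be a Kurepa tree in $W$. If $S$ has exactly $\omega_2$ branches, it is
itself a Jech--Kunen tree. Suppose it has more. The models $M[G][H_\alpha]$,
$\alpha<\omega_2$, form an increasing chain that captures every subset of
$\omega_1$ in $W$. So one of them contains $S$ and more than $\omega_2$ of its
branches. By Lemma~\ref{main} with $J=\alpha$, the tree $S$ has a subtree with
exactly $\omega_2$ branches in $W$. This is a Jech--Kunen subtree.
\end{proof}

\noindent\textbf{Remark.} In both theorems $2^{\omega_1}$ can be any regular
$\lambda>\omega_2$. In Theorem~\ref{second} the essential tree can be given
$\kappa$ branches for any $\kappa\ge\omega_2$ with
$\kappa^{\omega_1}<\lambda$ in $M_0$. Use the wide $\PP_\kappa$, and replace
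the ordinals $\alpha<\omega_2$ by the sets $J\in M_0$ with
$J\subseteq\kappa$ and $|J|=\omega_1$. There are fewer than $\lambda$ of these,
and by the chain condition the models $M[G][H_J]$ capture all subsets of
$\omega_1$. So the same count applies to every thick Kurepa tree, and the other
Kurepa trees are Jech--Kunen trees already.

\section{Two Earlier Results}

The lemmas above also give the other two combinations. (The model of
\cite{Ji1} for (a) satisfies a generalized Martin's Axiom as well, which we do
not claim here.)

\begin{theorem}[Jin \cite{Ji1,Ji2}]
If ZFC is consistent, then $\CH$, $2^{\omega_1}>\omega_2$ and the existence of
a thick Kurepa tree are jointly consistent with each of the following:
\textup{(a)} neither kind of essential tree exists; \textup{(b)} both kinds
exist.
\end{theorem}

\begin{proof}
(a) Take $M$ as in the proof of Theorem~\ref{second}, and form $W$ with
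$I=\emptyset$. Then Lemma~\ref{main} applies, with $J=\emptyset$, to every
$\omega_1$--tree of $W$ with at least $\omega_2$ branches.

(b) We follow \cite[Theorem 12]{JS3}. Over a model of $\GCH$, force with the
product of the narrow $\PP_\lambda$ and the wide $\PP_{\omega_2}$, where
$\lambda>\omega_2$ is regular. Then $2^{\omega_1}=\lambda$, and each factor is
unchanged in the extension by the other. Apply Lemma~\ref{kunen}(b) to the
narrow factor, and Lemmas~\ref{tree}(b) and~\ref{wide} to the wide one.
\end{proof}

\begin{thebibliography}{JSo}

\bibitem[B]{B} J. E. Baumgartner, \emph{Iterated forcing}, in: Surveys in Set
Theory (A. R. D. Mathias, ed.), Cambridge University Press, 1983, 1--59.

\bibitem[Je]{Je} T. Jech, \emph{Trees}, J. Symbolic Logic 36 (1971), 1--14.

\bibitem[JSo]{JSo} R. B. Jensen and R. M. Solovay, \emph{Some applications of
almost disjoint sets}, in: Mathematical Logic and Foundations of Set Theory
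(Y. Bar-Hillel, ed.), North-Holland, 1970, 84--104.

\bibitem[Ji1]{Ji1} R. Jin, \emph{Some independence results related to the
Kurepa tree}, Notre Dame J. Formal Logic 32 (1991), 448--457.

\bibitem[Ji2]{Ji2} R. Jin, \emph{The differences between Kurepa trees and
Jech--Kunen trees}, Arch. Math. Logic 32 (1993), 369--379.

\bibitem[JS1]{JS1} R. Jin and S. Shelah, \emph{Planting Kurepa trees and
killing Jech--Kunen trees in a model by using one inaccessible cardinal},
Fund. Math. 141 (1992), 287--296.

\bibitem[JS2]{JS2} R. Jin and S. Shelah, \emph{A model in which there are
Jech--Kunen trees but there are no Kurepa trees}, Israel J. Math. 84 (1993),
1--16.

\bibitem[JS3]{JS3} R. Jin and S. Shelah, \emph{Essential Kurepa trees versus
essential Jech--Kunen trees}, Ann. Pure Appl. Logic 69 (1994), 107--131.
Results are numbered here as in arXiv:math/9401217.

\bibitem[Ju]{Ju} I. Juh\'asz, \emph{Cardinal functions II}, in: Handbook of
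Set-Theoretic Topology (K. Kunen and J. E. Vaughan, eds.), North-Holland,
1984.

\bibitem[K]{K} K. Kunen, \emph{Set Theory: An Introduction to Independence
Proofs}, North-Holland, 1980.

\bibitem[LS]{LS} C. Lambie-Hanson and \v{S}. Stejskalov\'a, \emph{Kurepa
trees, continuous images, and perfect set properties}, arXiv:2411.19839.

\bibitem[R]{R} J. Roitman, \emph{Adding a random or a Cohen real: topological
consequences and the effect on Martin's axiom}, Fund. Math. 103 (1979),
47--60.

\bibitem[St]{St} D. H. Stewart, M.Sc. thesis, Bristol, 1966.

\end{thebibliography}

\end{document}
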